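# Characteristic varieties detect nilpotence exactly up to derived length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măcinic and Papadima proved that a finitely generated nilpotent group has trivial characteristic varieties, and proved the converse for certain torsion-free metabelian and supersolvable groups. We show that, if finite coefficient fields are allowed, the converse holds for every finitely generated group with abelian-by-nilpotent commutator subgroup. This includes all solvable groups of derived length at most three, and it gives a nilpotence criterion for all finitely generated solvable groups. The bound three is optimal: there is a non-nilpotent poly-ℤ group of derived length four whose characteristic varieties agree with those of a nilpotent group in all degrees and depths, over all fields.

## 1. Introduction

For a finitely generated group $G$ and a field $k$, the characteristic varieties are
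$$\mathcal V^i_d(G,k)=\{\rho\in\operatorname{Hom}(G,k^\times):\dim_k H^i(G;k_\rho)\ge d\}.$$
Put $\mathcal V^i=\mathcal V^i_1$ and $\mathcal V(G,k)=\bigcup_{i\ge0}\mathcal V^i(G,k)$. The last set always contains $1$. We write $G',G'',G^{(3)},\dots$ for the derived series and $\gamma_jG$ for the lower central series.

### Previous results

The main theorem of Măcinic and Papadima [MP, Theorem 1.1] says that $\mathcal V(G,\mathbb C)=\{1\}$ if $G$ is nilpotent. Vanishing theorems for much more general modules over nilpotent groups are due to Dwyer [Dw] and Robinson [R2]; see also [MM]. Papadima and Paunescu [PP, Theorem 3.5], extending a result of Kasuya, showed that each $\mathcal V^i(G,\mathbb C)$ is finite if $G$ is virtually polycyclic.

Matei asked whether characteristic varieties characterize nilpotence (see the acknowledgment in [MP]). Theorems 1.2 and 2.10 of [MP] show that $\mathcal V^1(G,\mathbb C)\subseteq\{1\}$ implies nilpotence in two cases:

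* $G$ is torsion-free metabelian, with torsion-free abelianization;
* $G$ has a finite series of normal subgroups with infinite cyclic factors.

In both cases $G'$ is torsion-free nilpotent. To my knowledge, these are the best converses available for infinite groups.

Other classical criteria use more than the rank one local systems on $G$. For example, Robinson's criterion [R1] uses all finite quotients, and the results of Groves [Gr] (see also [Bre]) require passing to subgroups of finite index. For finite solvable groups, every simple module in the principal block has nonzero cohomology [LS], and I claim no novelty for finite $G$.

### New results

The first theorem turns the Măcinic–Papadima theorem into an equivalence. It assumes neither torsion-freeness nor finite rank nor finite presentability.

**Theorem A.** *Let $G$ be a finitely generated solvable group.*

1. *Suppose that $G'$ is abelian-by-nilpotent, as is the case if $G$ has derived length at most $3$. Then the following are equivalent:*
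   * *$G$ is nilpotent;*
   * *$\mathcal V(G,k)=\{1\}$ for every field $k$;*
   * *$\mathcal V(G,k)=\{1\}$ for every finite field $k$.*
2. *In general, $G$ is nilpotent if and only if $\mathcal V(G/G^{(j)},k)=\{1\}$ for all $j\ge3$ and all finite fields $k$.*

The second theorem shows that the derived length cannot be raised, the degree cannot be bounded, and finitely many characteristics do not suffice.

**Theorem B.**

1. *There are a non-nilpotent poly-ℤ group $G$ of derived length $4$ and a torsion-free nilpotent group $G_1$, both of Hirsch length $6$ and with isomorphic abelianizations, such that $\mathcal V^i_d(G,k)=\mathcal V^i_d(G_1,k)$ for all $i,d$ and all fields $k$.*
2. *For every $n\ge1$ there is a non-nilpotent poly-ℤ group $G$ of derived length $3$ with $\mathcal V^i(G,k)\subseteq\{1\}$ for all $i\le n$ and all fields $k$.*
3. *For every finite set $P$ of primes there is a finitely generated, torsion-free, non-nilpotent group $G$ of derived length $3$ with $G/G'\cong\mathbb Z^3$, whose varieties $\mathcal V^i_d(G,k)$ all agree with those of one nilpotent group whenever $\operatorname{char}k\in P\cup\{0\}$.*

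So, among finitely generated solvable groups of derived length at most $\ell$, Matei's question has a positive answer exactly when $\ell\le3$.

The third theorem includes a converse to finiteness results such as that of [PP]. A group has *finite rank* if its finitely generated subgroups need only boundedly many generators. *Metanilpotent* means nilpotent-by-nilpotent.

**Theorem C.** *Let $G$ be finitely generated.*

1. *If $G$ is abelian-by-nilpotent, then $G$ has finite rank if and only if $\mathcal V^i(G,\overline{\mathbb F}_p)$ is finite for all $i$ and $p$.*
2. *If $G$ is abelian-by-nilpotent of finite rank, then $G$ is finite-by-nilpotent if and only if $\mathcal V(G,\mathbb C)=\{1\}$.*
3. *Let $G$ be metanilpotent of finite rank. Then $G$ is polycyclic if and only if all characters in $\mathcal V(G,\mathbb C)$ have algebraic integer values. It is virtually nilpotent if and only if they all have finite order.*

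The difficulty in Theorem A is that non-nilpotence may be carried entirely by simple modules of dimension greater than one, which $\mathcal V^1$ does not see. We extract nontrivial characters from their exterior and symmetric powers, and show that these characters survive in the cohomology of $G$.

## 2. Preliminaries

We use the following standard facts.

**(F1)** If $N$ is finitely generated nilpotent, then $\mathbb ZN$ and $kN$ are noetherian (P. Hall; see [R3, §15.3]). Since $N$ is finitely presented, an abelian normal subgroup $A$ of a finitely generated group $G$ with $G/A=N$ is a finitely generated $\mathbb ZN$-module.

**(F2)** (Hall's generic freeness lemma [Ha], [R3, 15.4.3].) Let $R$ be a principal ideal domain, $N$ a polycyclic group and $M$ a finitely generated $RN$-module. Then $M[1/f]$ is a free $R[1/f]$-module for some nonzero $f\in R$.

**(F3)** For an abelian group $A$, the Pontryagin product gives a natural injection $\Lambda^t_k(A\otimes k)\to H_t(A;k)$. It is bijective if $A$ is torsion-free or $\operatorname{char}k=0$ [Bro, V.6.4].

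**(F4)** If $z$ is central in $N$ and $z-1$ is bijective on an $N$-module $M$, then $H^*(N;M)=0$. Indeed, $z$ induces the identity on cohomology [Bro, III.8].

**(F5)** An infinite finitely generated nilpotent group has a central element of infinite order. For any group $K$, the factor $\gamma_jK/\gamma_{j+1}K$ is naturally a quotient of $(K/K')^{\otimes j}$. So a group of automorphisms acting nilpotently on $K/K'$ acts nilpotently on all these factors [R3, §5.2].

**(F6)** A finitely generated commutative ring is a Jacobson ring, and its quotients by maximal ideals are finite fields.

The space $H^i(G;k_\rho)$ is dual to $H_i(G;k_{\rho^{-1}})$, so its vanishing is unaffected by field extension. In particular, every element of $\mathcal V(G,\overline{\mathbb F}_p)$ lies in $\mathcal V(G,k)$ for some finite field $k$.

We say that a character $\rho$ *occurs* in a finite-dimensional module if $k_\rho$ is a composition factor. The first lemma is classical (cf. [Dw, R2]).

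**Lemma 1.** *Let $N$ be a nilpotent group and $M$ a finite-dimensional $kN$-module. If the trivial character does not occur in $M$, then $H^*(N;M)=0$. If it occurs, then $M^N\neq0$.*

*Proof.* For the first claim we may assume that $M$ is simple, and we induct on the class of $N$. If the centre $Z$ acts nontrivially, apply Schur's lemma and (F4). Otherwise $H^t(Z;M)=\operatorname{Hom}_k(H_t(Z;k),M)$ is a product of copies of $M$. By induction $H^s(N/Z;H^t(Z;M))=0$ for all $s,t$, and the Hochschild–Serre spectral sequence gives the claim.

For the second claim, let $M_{j+1}/M_j$ be the first trivial factor of an ascending composition series. Then $H^1(N;M_j)=0$, so a nonzero vector of this factor lifts to a fixed vector. ∎

**Lemma 2.** *Let $K\trianglelefteq G$ with $K$ and $N=G/K$ nilpotent. Suppose that every $H_t(K;k)$ is finite-dimensional. Then for every $n$,*
$$\bigcup_{i\le n}\mathcal V^i(G,k)=\{\rho\in\operatorname{Hom}(N,k^\times):\rho\text{ occurs in }H_t(K;k)\text{ for some }t\le n\}.$$

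*Proof.* Use the spectral sequence
$$E_2^{st}=H^s(N;H^t(K;k_\rho))\Rightarrow H^{s+t}(G;k_\rho).$$
If $\rho|_K\ne1$, it vanishes by Lemma 1 applied to $K$.

If $\rho|_K=1$, then $H^t(K;k_\rho)=\operatorname{Hom}_k(H_t(K;k),k_\rho)$. The trivial character occurs in this module exactly when $\rho$ occurs in $H_t(K;k)$. Let $t_0\le\infty$ be the least such $t$. By Lemma 1 the rows below $t_0$ vanish, so $H^i(G;k_\rho)=0$ for $i<t_0$. If $t_0<\infty$, then $H^{t_0}(G;k_\rho)=E_2^{0,t_0}$, which is nonzero by Lemma 1. ∎

**Lemma 3.** *Let $N$ be finitely generated nilpotent, $S$ a finite-dimensional simple $kN$-module, and $Q$ the image of $N$ in $GL(S)$.*

1. *If $k=\overline{\mathbb F}_p$, then $Q$ is finite of order prime to $p$.*
2. *If $k=\mathbb C$ and $\det S=1$, then $Q$ is finite.*
3. *If $k=\mathbb C$, there is $e\ge1$ such that $g^e$ is a scalar for every $g\in Q$.*

*Proof.* (1) The group $Q$ is defined over a finite field, so it is finite. Its Sylow $p$-subgroup is normal and fixes a nonzero subspace, which must be all of $S$.

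(2) The centre of $Q$ consists of scalars of determinant $1$, so it is finite. Apply (F5).

(3) Rescale the generators of $Q$ to have determinant $1$. They then generate an irreducible nilpotent group, which is finite by (2) and has the same image as $Q$ in $PGL(S)$. ∎

## 3. Groups with nilpotent commutator subgroup

The next proposition adapts the argument of [MP, Theorem 1.2]. Part (2) contains both converses proved in [MP].

**Proposition 4.** *Let $G$ be finitely generated with $G'$ nilpotent. Then $G$ is nilpotent in each of the following cases:*

1. *$\mathcal V^1(G,k)\subseteq\{1\}$ for all finite fields $k$;*
2. *$G'$ is torsion-free and $\mathcal V^1(G,\mathbb C)\subseteq\{1\}$.*

*Proof.* Let $R=\mathbb Z[G/G']$, with augmentation ideal $I$, and let $B=G'/G''$. This is a finitely generated $R$-module. For $\rho\ne1$, Lemma 1 and the five-term exact sequence give $H^1(G;k_\rho)\cong\operatorname{Hom}_R(B,k_\rho)$.

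(1) Let $\mathfrak m\supseteq\operatorname{ann}B$ be a maximal ideal. Then $B/\mathfrak mB\ne0$ and $R/\mathfrak m$ is finite. So the character $G\to(R/\mathfrak m)^\times$ must be trivial, which means $I\subseteq\mathfrak m$. By (F6), $I\subseteq\sqrt{\operatorname{ann}B}$, so $G$ acts nilpotently on $B$. By (F5), $G$ is nilpotent.

(2) The same argument over $\mathbb C[G/G']$ shows that $G$ acts nilpotently on $B\otimes\mathbb Q$, hence on each $(\gamma_jG'/\gamma_{j+1}G')\otimes\mathbb Q$. The isolators of the subgroups $\gamma_jG'$ in $G'$ form a characteristic central series of $G'$ whose factors embed in these vector spaces. The series ends at $1$ because $G'$ is torsion-free. Hence $G$ is nilpotent. ∎

## 4. Abelian-by-nilpotent groups

In this section $G$ is finitely generated, $A\trianglelefteq G$ is abelian, and $N=G/A$ is nilpotent. Let $T$ be the torsion subgroup of $A$.

### 4.1. Infinite rank

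Lemma 2 is not available in infinite rank, so we construct cohomology classes directly.

**Lemma 5.** *Let $k=\overline{\mathbb F}_p$, and let $S$ be a nontrivial simple quotient of the $kN$-module $A\otimes k$, of finite dimension $d$. Then the character $\delta=\det S$ lies in $\mathcal V^d(G,k)$.*

*Proof.* Let $\varphi:A\to S$ be the natural map. Its image spans $S$. By Lemma 1, $H^2(N;S)=0$, so the five-term sequence extends $\varphi$ to a $1$-cocycle $G\to S$. This cocycle defines a homomorphism $\psi:G\to S\rtimes Q$ extending $\varphi$, where $Q$ is the image of $N$ in $GL(S)$. By Lemma 3, $Q$ is finite of order prime to $p$.

Regard $S$ as an abstract abelian group. By (F3), $\Lambda_k^d(S\otimes_{\mathbb Z}k)$ is a $kQ$-submodule of $H_d(S;k)$. Scalar multiplication $S\otimes_{\mathbb Z}k\to S$ maps it onto $\Lambda^d_kS=k_\delta$. By Maschke's theorem this map extends to an element
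$$u\in\operatorname{Hom}_{kQ}(H_d(S;k),k_\delta)=H^d(S;k_\delta)^Q=H^d(S\rtimes Q;k_\delta).$$
The restriction of $\psi^*u$ to $A$ takes the value $\varphi(a_1)\wedge\dots\wedge\varphi(a_d)$ on the Pontryagin product of $a_1,\dots,a_d\in A$. This value is nonzero when the $\varphi(a_i)$ form a basis of $S$. So $\psi^*u\neq0$. ∎

The next proof combines a just-infinite quotient with (F2), a device used by Groves [Gr]; see [Bre, §4].

**Proposition 6.** *If $A/pA$ is infinite, then $\mathcal V^d(G,\overline{\mathbb F}_p)$ is infinite for some $d$.*

*Proof.* Let $k=\overline{\mathbb F}_p$. By (F1), $A\otimes k$ has a submodule that is maximal among those of infinite codimension. The quotient $M$ is infinite-dimensional, and every nonzero submodule of $M$ has finite codimension.

Since $M$ is finitely generated, the image of $N$ in $GL(M)$ is infinite. By (F5) this image has a central element $x$ of infinite order.

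Let $\lambda\in k^\times$. As $\lambda$ is a root of unity, $x-\lambda$ is a nonzero endomorphism of the module $M$. Its image has finite codimension, and is therefore infinite-dimensional. So its kernel has infinite codimension and is zero. Thus $M$ is torsion-free over $R=k[x^{\pm1}]$, and every $M/(x-\lambda)M$ is finite-dimensional.

By (F2), $M[1/f]$ is free over $R[1/f]$ for some $f\ne0$. Its rank $r$ is nonzero because $M$ is torsion-free. If $f(\lambda)\ne0$, then $\dim M/(x-\lambda)M=r$, so $r$ is finite.

For each $\lambda\in k^\times\setminus\{1\}$ with $f(\lambda)\neq0$, choose a simple quotient $S_\lambda$ of $M/(x-\lambda)M$. Its dimension $d_\lambda$ lies between $1$ and $r$, and $x$ has determinant $\lambda^{d_\lambda}$ on it. These determinants take infinitely many values. By Lemma 5, $\bigcup_{d\le r}\mathcal V^d(G,k)$ is infinite. ∎

**Lemma 7.** *If $A/pA$ is finite for every prime $p$, then $T$ is finite, and $A[1/f]$ is free of finite rank over $\mathbb Z[1/f]$ for some integer $f\geq1$. Consequently $G$ has finite rank, and $H_t(A;k)$ is finite-dimensional for all $t$ and $k$.*

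*Proof.* By (F1), $T$ is a finitely generated $\mathbb ZN$-module, so it has finite exponent. Each $T/pT$ embeds in $A/pA$, so $T$ is finite. Choose $f$ by (F2). The rank of $A[1/f]$ equals $\dim A/pA$ for any $p\nmid f$, so it is finite. Thus $A/T$ embeds in some $\mathbb Q^r$, and $G$ has finite rank. The last claim follows from (F3) for $A/T$ and the spectral sequence of $T\to A\to A/T$. ∎

### 4.2. The torsion-free part

Determinants alone do not suffice in finite rank. For example, no nontrivial character occurs in the exterior algebra of the simple two-dimensional complex representation of the quaternion group. The next lemma shows that this cannot happen for a real representation.

**Lemma 8.** *Let $V$ be a nontrivial finite-dimensional simple $\mathbb RN$-module. Then a nontrivial character of $N$ occurs in $\Lambda^*V_{\mathbb C}$.*

*Proof.* We have $V_{\mathbb C}=S$ or $V_{\mathbb C}=S\oplus\bar S$, with $S$ simple and nontrivial. If $\det S\ne1$, we are done. So assume $\det S=1$. Then $\dim S>1$, and the image $Q$ of $N$ in $GL(S)$ is finite by Lemma 3.

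Every simple complex representation of a finite nilpotent group is induced from a one-dimensional representation of a subgroup. Hence $S=\operatorname{Ind}_M^QW_1$ for a maximal subgroup $M$ and a simple $M$-module $W_1$. The subgroup $M$ is normal of prime index. Let $\chi$ be a nontrivial character of $Q/M$.

*Case 1: $V_{\mathbb C}=S\oplus\bar S$.* Since $S$ is induced from $M$, we have $S\otimes\chi\cong S$. So $\chi$ occurs in $S\otimes S^*\cong S\otimes\bar S\subseteq\Lambda^2V_{\mathbb C}$.

*Case 2: $V_{\mathbb C}=S$.* Now $S$ carries an invariant nondegenerate symmetric bilinear form. By Schur's lemma, $(\Lambda^2S)^Q=0$. The centre of $Q$ consists of real scalars, so the nilpotent group $Q$ is a $2$-group and $[Q:M]=2$. Thus $S|_M=W_1\oplus W_2$, and the elements of $Q\setminus M$ interchange the summands. Since $S$ is self-dual, $W_1^*$ is isomorphic to $W_1$ or to $W_2$.

Suppose $W_1^*\cong W_2$. Then $W_1\otimes W_2\subseteq\Lambda^2S$ has a nonzero $M$-fixed vector. As $(\Lambda^2S)^Q=0$, the group $Q$ acts on $(\Lambda^2S)^M$ by $\chi$.

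Suppose $W_1^*\cong W_1$, and put $\delta_i=\det W_i$ and $w=\dim W_1$. Then $\delta_1^2=1$ and $\delta_1\delta_2=\det S|_M=1$, so $\delta_1=\delta_2$. Hence $M$ acts by scalars on the plane
$$\Lambda^wW_1\oplus\Lambda^wW_2\subseteq\Lambda^wS.$$
An element of $Q\setminus M$ interchanges the two displayed lines, so it has two distinct eigenvalues $\pm c$ on this plane. Its eigenlines are $Q$-invariant and afford two different characters. One of them is nontrivial. ∎

**Proposition 9.** *Suppose that every $A/pA$ is finite and that $G/T$ is not nilpotent. Then $\mathcal V(G,\mathbb C)\ne\{1\}$, and $\mathcal V(G,k)\ne\{1\}$ for some finite field $k$.*

*Proof.* The action of $N$ on $A/T$ is not nilpotent, so $A\otimes\mathbb R$ has a nontrivial composition factor $V$. The exterior powers of $V$ are subquotients of those of $A\otimes\mathbb R$. By Lemma 8, some character $\rho\ne1$ occurs in some $\Lambda^t(A\otimes\mathbb C)$. By Lemmas 2 and 7 and (F3), $\rho\in\mathcal V(G,\mathbb C)$.

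Lemma 1, applied to $\operatorname{Hom}(\Lambda^t(A\otimes\mathbb C),\mathbb C_\rho)$, gives a nonzero equivariant functional $\phi:\Lambda^t(A\otimes\mathbb C)\to\mathbb C_\rho$. Take $f$ as in Lemma 7 and put $L=\Lambda^t(A[1/f])$, a free $\mathbb Z[1/f]$-module of finite rank. Choose $v\in L$ with $\phi(v)\ne0$, and $g\in N$ with $\rho(g)\ne1$. The subring of $\mathbb C$ generated by
$$1/f,\quad\rho(N),\quad\phi(L),\quad\phi(v)^{-1},\quad(\rho(g)-1)^{-1}$$
is finitely generated. By (F6) it maps onto a finite field $k$.

Reduction gives a character $\bar\rho\ne1$ and a nonzero equivariant map $\Lambda^t(A\otimes k)=L\otimes k\to k_{\bar\rho}$. By (F3), $\bar\rho$ occurs in $H_t(A;k)$. By Lemma 2, $\bar\rho\in\mathcal V(G,k)$. ∎

### 4.3. The torsion part

**Proposition 10.** *Suppose that $T$ is finite, $G/T$ is nilpotent, and $G$ is not nilpotent. Then $\mathcal V(G,\overline{\mathbb F}_p)\ne\{1\}$ for some prime $p$.*

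*Proof.* Write $T[m]$ for the $m$-torsion of $T$. The action of $N$ on $T$ is not nilpotent, and multiplication by $p^j$ embeds $T[p^{j+1}]/T[p^j]$ in $T[p]$. So for some $p$ the action on $T[p]$ is not nilpotent. Let $k=\overline{\mathbb F}_p$ and
$$W=\operatorname{Ext}(T,k)\subseteq H^2(T;k).$$
This module is naturally isomorphic to $\operatorname{Hom}(T[p],k)$, so it has a nontrivial composition factor $S$.

The cup product $\operatorname{Sym}W\to H^*(T;k)$ is equivariant and injective. Injectivity is clear for cyclic groups and follows in general from the Künneth formula. Hence $\operatorname{Sym}^jS$ is a subquotient of $H^{2j}(T;k)$.

The image $Q$ of $N$ in $GL(S)$ is a nontrivial nilpotent group of order prime to $p$. So it has a character $\chi\ne1$ with values in $k^\times$.

Identify $\operatorname{Sym}S$ with the polynomial functions on $S^*$. Since $k$ is infinite, some $v\in S^*$ has trivial stabilizer in $Q$. Choose a polynomial $h$ that equals $1$ at $v$ and $0$ at the other points of $Qv$. Then $\sum_{q\in Q}\chi(q)^{-1}\,q\cdot h$ is a $\chi$-eigenvector with value $1$ at $v$. Taking a nonzero homogeneous component, we see that $\chi$ occurs in some $\operatorname{Sym}^jS$.

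Thus $\chi^{-1}$ occurs in $H_{2j}(T;k)$. Now apply Lemma 2 with $K=T$. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** (1) By Lemma 1, a nilpotent group has $\mathcal V(G,k)=\{1\}$ for every field $k$. Conversely, suppose $\mathcal V(G,k)=\{1\}$ for all finite fields, and hence for all $\overline{\mathbb F}_p$.

Since $G'$ is abelian-by-nilpotent, $A=\gamma_c(G')$ is abelian for some $c$. This subgroup is normal in $G$, and $(G/A)'$ is nilpotent. Inflation is injective on $H^1$, so $\mathcal V^1(G/A,k)\subseteq\{1\}$ for all finite $k$. By Proposition 4, $G/A$ is nilpotent.

Section 4 now applies. By Proposition 6, every $A/pA$ is finite. By Lemma 7, $T$ is finite. By Proposition 9, $G/T$ is nilpotent. By Proposition 10, $G$ is nilpotent.

(2) The condition is necessary by Lemma 1. If it holds, then $G/G^{(3)}$ is nilpotent by (1). If $G/G^{(j)}$ is nilpotent, then $G/G^{(j+1)}$ is abelian-by-nilpotent, so it is nilpotent by (1). Induction finishes the proof. ∎

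**Proof of Theorem C.** (1) If $G$ has finite rank, every $A/pA$ is finite. Then each $\mathcal V^i(G,k)$ is finite by Lemmas 7 and 2. The converse follows from Proposition 6 and Lemma 7.

(2) If $\mathcal V(G,\mathbb C)=\{1\}$, then $T$ is finite and $G/T$ is nilpotent, by Lemma 7 and Proposition 9. Conversely, let $F$ be a finite normal subgroup with $G/F$ nilpotent. Then $H^*(G;\mathbb C_\rho)=H^*(G/F;(\mathbb C_\rho)^F)$, which vanishes for $\rho\ne1$ by Lemma 1.

(3) Let $K$ and $N=G/K$ be nilpotent, and put $B=K/K'$. Then $B$ is a finitely generated $\mathbb ZN$-module with finite torsion subgroup, by Lemma 7 applied to $G/K'$.

Let $\mathfrak u$ be the complexified Malcev Lie algebra of $K$. It is finite-dimensional, and there is a natural isomorphism $H_*(K;\mathbb C)\cong H_*(\mathfrak u)$. This is the theorem of Nomizu and Pickel [No, Pi] for finitely generated nilpotent groups, and it passes to direct limits.

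For $g\in G$, let $E(g)\subset\overline{\mathbb Q}$ be the set of eigenvalues of $g$ on $B\otimes\mathbb C=\mathfrak u/[\mathfrak u,\mathfrak u]$. The eigenvalues of $g$ on $\Lambda^*\mathfrak u$ are products of elements of $E(g)$. By Lemma 2, so is $\rho(g)$ for every $\rho\in\mathcal V(G,\mathbb C)$.

*Claim. Let $|\cdot|$ be an absolute value on $\overline{\mathbb Q}$. If $|\lambda|>1$ for some $\lambda\in E(g)$, then $|\rho(g)|>1$ for some $\rho\in\mathcal V(G,\mathbb C)$.*

We use an extreme weight argument. Let $\mathfrak u_+$ and $\mathfrak u_0$ be the sums of the generalized eigenspaces of $g$ in $\mathfrak u$ for eigenvalues of absolute value $>1$ and $=1$, respectively. Put $d=\dim\mathfrak u_+$ and $\mu=|\det(g|_{\mathfrak u_+})|>1$.

The generalized eigenspaces of absolute value $\mu$ in the Chevalley–Eilenberg complex form a direct summand subcomplex, equal to $\Lambda^d\mathfrak u_+\otimes\Lambda^*\mathfrak u_0$. It is zero below degree $d$, and in degree $d$ it is a line $\mathbb Cv$. For $y\in\mathfrak u_0$ we have
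$$\partial(y\wedge v)=\pm\operatorname{tr}(\operatorname{ad}y|_{\mathfrak u_+})\,v=0,$$
because $\operatorname{ad}y$ is nilpotent. So $g$ has exactly one eigenvalue of absolute value $\mu$ on $H_d(K;\mathbb C)$, counted with multiplicity.

By Lemma 3(3), all eigenvalues of $g$ on a given composition factor have the same absolute value. The factor containing our eigenvalue is therefore one-dimensional. Lemma 2 proves the claim.

A nonzero algebraic number is an algebraic integer if and only if all its non-archimedean absolute values are at most $1$. By Kronecker's theorem, it is a root of unity if and only if all its absolute values are at most $1$. So the two conditions in (3) say, respectively, that all $E(g)$ consist of algebraic integers and that all $E(g)$ consist of roots of unity. The first clearly holds if $G$ is polycyclic, and the second if $G$ is virtually nilpotent.

Suppose all $E(g)$ consist of algebraic integers. Write $N=\langle g_1\rangle\cdots\langle g_r\rangle$. Each $g_i^{\pm1}$ satisfies a monic integer polynomial on $B\otimes\mathbb Q$. So the image of $\mathbb ZN$ in $\operatorname{End}(B\otimes\mathbb Q)$ is a finitely generated abelian group. Hence $B$ is a finitely generated group, so is $K$, and $G$ is polycyclic.

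Suppose all $E(g)$ consist of roots of unity. By Lemma 3(3) and (F5), $N$ acts on each composition factor of $B\otimes\mathbb C$ through a finite group. Some subgroup $G_0\supseteq K$ of finite index therefore acts trivially on these factors and on the torsion of $B$. Then $G_0$ acts nilpotently on $B$, and it is nilpotent by (F5). ∎

## 6. Proof of Theorem B

Let $F$ be the free group on $a,b$, and let $H=F/\gamma_3F$ be the Heisenberg group. It is an orientable Poincaré duality group with Betti numbers $(1,2,2,1)$ over every field.

### 6.1. Derived length four

**The group $G$.** The automorphisms $\sigma:(a,b)\mapsto(a^{-1},b)$ and $\tau:(a,b)\mapsto(b,a)$ of $F$ generate a dihedral group $D$ of order $8$. Let $N$ be a second copy of $H$, with generators $x,y$, and put $z=[x,y]$. Since $D$ has class two, $x\mapsto\sigma$ and $y\mapsto\tau$ define an action of $N$ on $F$, and hence on $H$. Put
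$$G=H\rtimes N.$$
This group is poly-ℤ of Hirsch length $6$ and has derived length at most $4$. Its abelianization is $\mathbb Z^2\oplus\mathbb Z/2$. It is not nilpotent, because $z$ acts as $-1$ on $H/H'=\mathbb Z^2$.

The group $D$ acts on $H/H'$ by signed permutation matrices, and on $H'\cong\mathbb Z$ by the determinant. So it acts on $H_3(H;\mathbb Z)$ by $\det^2=1$. Let $U=(H/H')\otimes k$, a self-dual module. By Poincaré duality, both the homology and the cohomology of $H$ in degrees $0,1,2,3$ are the $N$-modules
$$k,\quad U,\quad U,\quad k.$$

If $\operatorname{char}k\ne2$, no character occurs in $U$, since the commutator $z$ acts as $-1$. If $\operatorname{char}k=2$, only the trivial character occurs, since $D$ is a $2$-group. By Lemma 2,
$$\mathcal V(G,k)=\{1\}\quad\text{for every field }k.$$
Theorem A now shows that the derived length of $G$ is exactly $4$.

**The Betti numbers of $G$.** Consider $E_2^{st}=H^s(N;H^t(H;k))$. The homomorphism $F\rtimes N\to G$ induces an isomorphism on rows $0$ and $1$ of the $E_2$-pages. The spectral sequence of $F\rtimes N$ has only these two rows, and it degenerates because the extension splits. So in the spectral sequence of $G$, all differentials into rows $0$ and $1$ vanish.

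The only remaining differential is $d_2$ from row $3$ to row $2$. Row $3$ is generated over $H^*(N;k)$ by a class $\eta\in E_2^{0,3}$. For $\alpha\in E_2^{1,1}$ we have $\eta\alpha=0$ and $d_2\alpha=0$, so $(d_2\eta)\alpha=0$. The pairing $E_2^{2,2}\times E_2^{1,1}\to E_2^{3,3}$ is perfect, by Poincaré duality for $H$ and $N$. Thus $d_2\eta=0$, and the spectral sequence degenerates.

If $\operatorname{char}k\ne2$, rows $1$ and $2$ vanish by (F4). If $\operatorname{char}k=2$, then $U=k[N/N_0]$ with $N_0=\langle x,y^2,z\rangle$. The group $N_0$ is a central extension of $\mathbb Z^2$ by $\mathbb Z$ with Euler number $\pm2$, so its Betti numbers over $k$ are $(1,3,3,1)$. By Shapiro's lemma these are the dimensions in each of rows $1$ and $2$. The Betti numbers of $G$ are therefore
$$
\begin{cases}(1,2,2,2,2,2,1)&\text{if }\operatorname{char}k\ne2,\\ (1,3,6,8,6,3,1)&\text{if }\operatorname{char}k=2.\end{cases}\tag{$*$}
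$$

**The group $G_1$.** Let $e_1,\dots,e_4$ be a basis of $H^1(\mathbb Z^4;\mathbb Z)$, and write $e_{ij}=e_i\wedge e_j$. Let $L$ be the central extension of $\mathbb Z^4$ by $\mathbb Z$ with class $\Omega=e_{14}-e_{23}$. Then $L/L'=\mathbb Z^4$.

Let $\theta$ be the automorphism of $\mathbb Z^4$ that acts on $H^1$ by
$$e_1\mapsto e_1+e_2,\qquad e_2\mapsto e_2+2e_3+2e_4,\qquad e_3\mapsto e_3+e_4,\qquad e_4\mapsto e_4.$$
It sends $e_{14}$ to $e_{14}+e_{24}$ and $e_{23}$ to $e_{23}+e_{24}$, so it fixes $\Omega$. It therefore lifts to an automorphism of $L$ that is trivial on the central $\mathbb Z$. Put $G_1=L\rtimes_\theta\mathbb Z$.

Since $\theta$ is unipotent, $G_1$ is torsion-free nilpotent of Hirsch length $6$. The elementary divisors of $\theta-1$ are $1,1,2,0$, so $G_1/G_1'\cong\mathbb Z^2\oplus\mathbb Z/2$.

Multiplication by $\Omega$ is an isomorphism $\Lambda^1k^4\to\Lambda^3k^4$ over every field. The Gysin sequence gives $H^1(L;k)=k^4$ and $H^2(L;k)=\Lambda^2k^4/k\Omega$. On the basis $e_{12},e_{13},e_{14},e_{24},e_{34}$ of the latter, $\theta-1$ acts by
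$$e_{12}\mapsto2e_{13}+4e_{14}+2e_{24},\quad e_{13}\mapsto2e_{14}+e_{24},\quad e_{14}\mapsto e_{24},\quad e_{24}\mapsto2e_{34},\quad e_{34}\mapsto0.$$
This map has rank $4$ if $\operatorname{char}k\ne2$, and rank $1$ if $\operatorname{char}k=2$.

Let $f_j$ be the dimension of the fixed space of $\theta$ on $H^j(L;k)$. Since $\theta$ preserves orientation, Poincaré duality gives $f_j=f_{5-j}$. So $(f_0,\dots,f_5)$ is $(1,1,1,1,1,1)$ if $\operatorname{char}k\ne2$, and $(1,2,4,4,2,1)$ if $\operatorname{char}k=2$. The Wang sequence gives $b_j(G_1;k)=f_j+f_{j-1}$, which is again $(*)$.

For both $G$ and $G_1$, and for $d\geq1$, the variety $\mathcal V^i_d$ is thus $\{1\}$ if the $i$-th Betti number in $(*)$ is at least $d$, and is empty otherwise. This proves (1).

### 6.2. No bound on the degree

Let $r>n$ be a power of $2$. Let $Q=C_2\wr C_r$ act on $\mathbb Z^r$ by sign changes and cyclic shifts of the coordinates. This is a two-generator metabelian $2$-group. Its commutator subgroup consists of the diagonal matrices with an even number of entries $-1$.

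For large $c$, the group $N=F/F''\gamma_cF$ maps onto $Q$. It is nilpotent and metabelian, and it is torsion-free [Ch]. So $G=\mathbb Z^r\rtimes N$ is poly-ℤ of derived length at most $3$. It is not nilpotent, since some element acts as $-1$ on $\mathbb Z^r$.

Let $\operatorname{char}k\ne2$ and $0<t<r$. The standard basis vectors $e_J$ of $H_t(\mathbb Z^r;k)=\Lambda^tk^r$ are eigenvectors for $Q'$. Each is negated by an element of $Q'$: change one sign inside $J$ and one outside $J$. So no character of $N$ occurs in $\Lambda^tk^r$. In characteristic $2$ only the trivial character can occur, because $Q$ is a $2$-group.

By Lemma 2, $\mathcal V^i(G,k)\subseteq\{1\}$ for all $i<r$ and all fields $k$. By Proposition 4, $G$ is not metabelian. This proves (2).

### 6.3. No finite set of characteristics

Let $m=2\prod_{p\in P}p$, and let $z$ generate the centre of $H$. Put
$$A=\mathbb Z[1/m]H\big/(z-2).$$
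This is a free $\mathbb Z[1/m]$-module with basis indexed by $H/\langle z\rangle$. Let $N=H\times\langle s\rangle$, with $s$ of infinite order, act on $A$ with $s$ acting as multiplication by $m$. Then $A$ is a cyclic $\mathbb ZN$-module, so $G=A\rtimes N$ is finitely generated and torsion-free.

Since $z-1$ is the identity on $A$, the group $G$ is not nilpotent. For the same reason $G'=A\rtimes\langle z\rangle$ and $G''=A$. Thus $G$ has derived length $3$, and $G/G'=N/N'\cong\mathbb Z^3$.

Let $\rho$ be any character of $G$, and let $t>0$. By (F3),
$$H^t(A;k_\rho)=\operatorname{Hom}_k(\Lambda^t(A\otimes k),k_\rho).$$
If $\operatorname{char}k\in P$, this module is zero. If $\operatorname{char}k=0$, the central element $z$ acts on it as the scalar $2^{-t}\ne1$, so its $N$-cohomology vanishes by (F4).

In both cases inflation $H^*(N;k_\rho)\to H^*(G;k_\rho)$ is an isomorphism. Hence $\mathcal V^i_d(G,k)=\mathcal V^i_d(N,k)$ for all $i$ and $d$. This proves (3). ∎
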